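\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\re}{Re}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ess}{\mathscr{S}}
\newcommand{\calh}{\mathcal{H}}
\newcommand{\calm}{\mathcal{M}}
\newcommand{\calx}{\mathcal{X}}
\newcommand{\caly}{\mathcal{Y}}
\newcommand{\calc}{\mathcal{C}}
\newcommand{\cald}{\mathcal{D}}
\newcommand{\calv}{\mathcal{V}}
\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}
\newcommand{\inv}{^{-1}}
\newcommand{\ph}{\varphi}
\newcommand{\ze}{\zeta}
\newcommand{\half}{\tfrac12}
\newcommand{\ol}{\overline}

\begin{document}
\title[Realization on domains generated by convex sets]{Realization of functions on domains generated by planar convex sets}
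\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every convex domain $\Delta\subset\C$ containing $0$ we obtain a realization formula for all analytic functions of norm at most $1$ on
\[
\{(\beta+\bar\beta z,z):\beta\in\Delta,\ |z|<1\}.
\]
When $\Delta$ is the unit disc this is the theorem of Agler and Young for the symmetrized bidisc, and when $\Delta$ is a strip it is Agler's theorem for the bidisc. The family has infinitely many biholomorphic moduli, and rational dilation holds on all its bounded members. Applications include a Pick theorem and the norm-preserving extension property for a surface in the tridisc that is not a retract.
\end{abstract}
\maketitle

\section{Introduction}\label{intro}

Realization formulae exist on a great variety of domains, but in several variables they usually describe only some of the analytic functions bounded by $1$. The bidisc $\D^2$ and the symmetrized bidisc
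\[
G=\{(z+w,zw):z,w\in\D\}
\]
are the best known exceptions. The formula for $G$ was obtained from the one for $\D^2$ by symmetrization, which might suggest that $G$ owes its good behaviour to being a quotient of the bidisc. We shall show that both domains belong to a much larger family, indexed by the compact convex subsets of the plane, and that one formula holds throughout the family.

For a domain $\Omega$ and Hilbert spaces $\calh,\calh_*$, the \emph{Schur class} $\ess(\Omega;\calh,\calh_*)$ consists of the analytic functions on $\Omega$ whose values are contractions from $\calh$ to $\calh_*$. In the scalar case we write $\ess(\Omega)$. Points of $\C^2$ are written $s=(s^1,s^2)$. Agler and Young \cite[Theorem 1.1]{AY17} proved that $\ess(G)$ consists precisely of the functions
\begin{equation}\label{AYform}
\ph(s)=A+Bs_T(1-Ds_T)\inv C,\qquad s_T=(2s^2T-s^1)(2-s^1T)\inv,
\end{equation}
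where $T$ is unitary on a Hilbert space $\calm$ and $\left[\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right]$ is unitary on $\C\oplus\calm$.

We replace the unit circle $\T$, which carries the spectrum of $T$, by an arbitrary nonempty compact set $K\subset\C$. Let
\[
G_K=\{s\in\C^2:|2s^2-\bar\ze s^1|<|2-\ze s^1|\text{ for all }\ze\in K\}.
\]
For $s\in G_K$, $\ze\in K$ and a normal operator $T$ with $\sigma(T)\subset K$, put
\[
\Psi_\ze(s)=\frac{2s^2-\bar\ze s^1}{2-\ze s^1},\qquad
\Psi_T(s)=(2s^2-s^1T^*)(2-s^1T)\inv .
\]
By the spectral theorem, $\|\Psi_T(s)\|<1$. Here is our main result.

\begin{theorem}\label{main}
Let $K\subset\C$ be nonempty and compact, and let $\ph\in\ess(G_K;\calh,\calh_*)$. There are a Hilbert space $\calm$, a normal operator $T$ on $\calm$ with $\sigma(T)\subset K$, and a unitary operator
\begin{equation}\label{collig}
\begin{bmatrix}A&B\\C&D\end{bmatrix}:\calh\oplus\calm\to\calh_*\oplus\calm
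\end{equation}
such that
\begin{equation}\label{real}
\ph(s)=A+B\Psi_T(s)\big(1-D\Psi_T(s)\big)\inv C\qquad\text{for all }s\in G_K.
\end{equation}

Conversely, if $T$ is normal, $\sigma(T)\subset K$ and the operator \eqref{collig} is a contraction, then \eqref{real} defines a member of $\ess(G_K;\calh,\calh_*)$.
\end{theorem}

The domain $G_K$ depends only on the convex hull $\conv K$. If $0\in\conv K$, then
\begin{equation}\label{fibre}
G_K=\{(\beta+\bar\beta z,z):\beta\in\Delta_K,\ z\in\D\},
\end{equation}
where
\[
\Delta_K=\{\beta\in\C:\re\ze\beta<1\text{ for all }\ze\in K\}.
\]
Every convex domain $\Delta\ni0$ arises as $\Delta_K$, with $K$ the polar set $\{\ze:\re\ze\beta\le1\text{ for all }\beta\in\Delta\}$.

For $K=\T$, equation \eqref{fibre} is a standard description of $G$ \cite[Theorem 2.1]{AY04}, and Theorem \ref{main} is the theorem of Agler and Young. For $K=\{1,-1\}$, the map $(\Psi_1,\Psi_{-1})$ identifies $G_K$ with $\D^2$, and we recover Agler's theorem \cite{Ag90}. Three points give a surface in the tridisc. Projectively inequivalent convex sets containing $0$ give biholomorphically inequivalent domains (Theorem \ref{distinct}), so the two known cases account only for ellipses and segments. Theorem \ref{main} also adds something on $G$ itself: it determines which functions have a realization \eqref{AYform} with $\sigma(T)$ in a prescribed closed subset of $\T$ (Corollary \ref{local}).

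The proof uses neither symmetrization nor Ando's theorem. In Section \ref{model} we obtain a model formula from the maximum principle in one variable, and in Section \ref{formula} we convert it into \eqref{real}. Section \ref{spectral} shows that rational dilation holds on $G_K$ when $0$ is interior to $\conv K$. Section \ref{pick} contains a Pick theorem and two extension theorems. One concerns matrices with numerical range in a convex domain, and the other answers a question stated by Kosi\'nski and McCarthy \cite{KM}. The domains are distinguished from one another in Section \ref{moduli}.

Work on realization since \cite{AY17} and the related paper \cite{BS} has gone in two directions. On $G$, finite-dimensional realizations have been found for rational functions \cite{DKS,BW}; we do not pursue that question here. Elsewhere, there are results for further images of the bidisc \cite{BK,ELY}, and for classes of Schur--Agler type on domains such as the symmetrized polydisc \cite{PT1}. The theory of test functions \cite{DM} realizes the Schur--Agler class of any family of test functions, and the substance of Theorem \ref{main} is that for $\{\Psi_\ze:\ze\in K\}$ this class is the whole Schur class. As for rational dilation, the positive cases listed in the recent paper \cite{PT2} are the disc, the annulus, $\D^2$ and $G$ (for which see \cite{AY99}). It fails on the tetrablock \cite{MR}, the pentablock and the hexablock \cite{PT2}.

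Several of our tools are borrowed. The cone separation and lurking isometry arguments go back to \cite{Ag90}, and measure-valued kernels are used as in \cite{DM,BS}. The operator $F$ in Sections \ref{model} and \ref{spectral} is the \emph{fundamental operator}, introduced for $G$ by Bhattacharyya, Pal and Shyam Roy \cite{BPS}. Pal and Shalit \cite{PS}, following Agler and McCarthy \cite{AM}, proved a von Neumann inequality on the curves $\det(F+s^2F^*-s^1)=0$ in $G$. Similar curves occur in Liv\v sic's theory of commuting operators \cite{LKMV}. Our starting point is that this mechanism works when the numerical range of $F$ is confined to any convex set, and that the functions $\Psi_\ze$ detect exactly this constraint. The idea of varying $K$ was prompted by Ray's study \cite{Ray} of the span of $1$ and $\ze$ in $C(K)$ for circular arcs $K$.

\section{A model formula for $G_K$}\label{model}

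For $\ze\in\C$ and $s,t\in\C^2$ let
\[
h_\ze(s,t)=1-\ol{t^2}s^2-\half\ze\big(s^1-\ol{t^1}s^2\big)-\half\bar\ze\big(\ol{t^1}-s^1\ol{t^2}\big).
\]
Then $h_\ze(t,s)=\ol{h_\ze(s,t)}$, and expansion shows that
\begin{equation}\label{hfactor}
4h_\ze(s,t)=\ol{(2-\ze t^1)}(2-\ze s^1)-\ol{(2t^2-\bar\ze t^1)}(2s^2-\bar\ze s^1).
\end{equation}
Thus $s\in G_K$ if and only if $h_\ze(s,s)>0$ for all $\ze\in K$. Since $K$ is compact and $h_\ze$ is real-affine in $\ze$, the set $G_K$ is open and equals $G_{\conv K}$. If $0\in\conv K$ then $|s^2|<1$ on $G_K$. Every $s$ with $|s^2|<1$ is uniquely of the form $(\beta+\bar\beta z,z)$, and then
\begin{equation}\label{hdiag}
h_\ze(s,s)=(1-|z|^2)(1-\re\ze\beta).
\end{equation}
This proves \eqref{fibre}.

It is convenient to model interpolation data as well as functions.

\begin{definition}
A \emph{data set} is a subset $\calx$ of $G_K\times\calh\times\calh_*$, whose elements we write as $x=(s_x,\xi_x,\eta_x)$. A function $\ph$ \emph{interpolates} $\calx$ if $\ph(s_x)\xi_x=\eta_x$ for all $x\in\calx$. A \emph{$K$-model} of $\calx$ consists of a Hilbert space $\calm$, a normal operator $T$ on $\calm$ with $\sigma(T)\subset K$, and vectors $u_x\in\calm$ such that, for all $x,y\in\calx$,
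\begin{equation}\label{modelform}
\ip{\xi_x}{\xi_y}-\ip{\eta_x}{\eta_y}=\ip{\big(1-\Psi_T(s_y)^*\Psi_T(s_x)\big)u_x}{u_y}.
\end{equation}
\end{definition}

\begin{theorem}\label{modelthm}
If a data set is interpolated by a function in $\ess(G_K;\calh,\calh_*)$, then it has a $K$-model.
\end{theorem}

The converse is part of Theorem \ref{realthm}. The proof rests on two lemmas. We write $W(F)=\{\ip{Fe}{e}:\|e\|=1\}$ for the numerical range of $F$. If $f$ is an operator-valued function analytic near the spectrum of a matrix $X$, then $f(X)$ denotes the usual contour integral
\[
f(X)=\frac1{2\pi i}\oint f(w)\otimes(w-X)\inv\,dw .
\]
In particular, $Xe=\lambda e$ implies $f(X)(\xi\otimes e)=f(\lambda)\xi\otimes e$.

\begin{lemma}\label{key}
Suppose that $0\in\conv K$. Let $\ph\in\ess(G_K;\calh,\calh_*)$, and let $F$ be an $n\times n$ matrix with $W(F)\subset\Delta_K$. Then
\[
\psi(z)=\ph(F+zF^*,z),
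\]
where the functional calculus acts in the first variable, defines a function in $\ess(\D;\calh\otimes\C^n,\calh_*\otimes\C^n)$.
\end{lemma}

\begin{proof}
Let $z\in\D$ and let $\lambda$ be an eigenvalue of $F+zF^*$, with unit eigenvector $e$. Then $\lambda=\beta+\bar\beta z$, where $\beta=\ip{Fe}{e}\in\Delta_K$. By \eqref{fibre}, the spectrum of $F+zF^*$ therefore lies in the convex slice $\{w:(w,z)\in G_K\}$, and $\psi(z)$ is defined. A contour in this slice surrounding the spectrum also serves for all nearby $z$, so $\psi$ is analytic.

Fix a real number $\theta_0$. The entire matrix function $H(\theta)=e^{-i\theta}F+e^{i\theta}F^*$ is Hermitian for real $\theta$. By Rellich's theorem \cite[Chapter II, Theorem 6.1]{Kato}, in a complex neighbourhood of $\theta_0$ we can write
\[
H(\theta)=\sum_k\lambda_k(\theta)P_k(\theta),
\]
where $\lambda_k$ and $P_k$ are analytic, the $P_k(\theta)$ are nonzero mutually annihilating idempotents with sum $1$, and the $P_k(\theta_0)$ are orthogonal projections. For $\theta$ in this neighbourhood with $z=e^{2i\theta}\in\D$ we have $F+zF^*=e^{i\theta}H(\theta)$, and hence
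\[
\psi(z)=\sum_k\ph\big(e^{i\theta}\lambda_k(\theta),z\big)\otimes P_k(\theta).
\]
If each $P_k(\theta)$ is replaced by $P_k(\theta_0)$, the right side becomes an orthogonal direct sum of contractions. Consequently
\[
\|\psi(z)\|\le1+\sum_k\|P_k(\theta)-P_k(\theta_0)\|.
\]
It follows that $\limsup\|\psi(z)\|\le1$ as $z\to e^{2i\theta_0}$ in $\D$. This holds at every point of $\T$, so $\|\psi\|\le1$ on $\D$ by the maximum principle.
\end{proof}

\begin{lemma}\label{sep}
Suppose that $0\in\conv K$, and let $\calx$ be a data set with the following property. Whenever $(s_j,\xi_j,\eta_j)\in\calx$ for $j=1,\dots,n$, $F$ is an $n\times n$ matrix with $W(F)\subset\Delta_K$, and $e_1,\dots,e_n\in\C^n$ satisfy
\begin{equation}\label{eigen}
(F+s_j^2F^*)e_j=s_j^1e_j\qquad(j=1,\dots,n),
\end{equation}
we have
\begin{equation}\label{test}
\sum_{i,j=1}^n\big(\ip{\xi_j}{\xi_i}-\ip{\eta_j}{\eta_i}\big)\frac{\ip{e_j}{e_i}}{1-\ol{s_i^2}s_j^2}\ge0 .
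\end{equation}
Then $\calx$ has a $K$-model.
\end{lemma}

\begin{proof}
Consider first finitely many elements $(s_j,\xi_j,\eta_j)$, $1\le j\le n$, of $\calx$. Let $\calc$ be the convex cone of all finite sums of Hermitian matrices
\begin{equation}\label{gen}
\big[h_\ze(s_j,s_i)\,\bar c_ic_j\big]_{i,j=1}^n,\qquad\ze\in K,\ c\in\C^n.
\end{equation}
The matrices \eqref{gen} with $\|c\|=1$ form a compact set on which the trace is strictly positive. Hence $\calc$ is generated by a compact convex set not containing $0$, and so is closed. We claim that the matrix $M$ with entries $M_{ij}=\ip{\xi_j}{\xi_i}-\ip{\eta_j}{\eta_i}$ belongs to $\calc$.

If it does not, the Hahn--Banach theorem gives a Hermitian matrix $k$ such that
\begin{equation}\label{neg}
\sum_{i,j}M_{ij}k_{ij}<0,
\end{equation}
while the matrix
\[
R_\ze=\big[h_\ze(s_j,s_i)k_{ij}\big]
\]
is positive semidefinite for every $\ze\in K$. Add a small positive multiple of the identity to $k$. This preserves \eqref{neg}, and makes $R_\ze$ positive definite for all $\ze\in K$, hence for all $\ze\in\conv K$. In particular $R_0$ is positive definite, so there is a basis $e_1,\dots,e_n$ of $\C^n$ with
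\begin{equation}\label{gram}
\ip{e_j}{e_i}=\big(1-\ol{s_i^2}s_j^2\big)k_{ij}.
\end{equation}
Define $F$ on $\C^n$ by
\[
\ip{Fe_j}{e_i}=\big(s_j^1-\ol{s_i^1}s_j^2\big)k_{ij},
\quad\text{so that}\quad
\ip{F^*e_j}{e_i}=\big(\ol{s_i^1}-s_j^1\ol{s_i^2}\big)k_{ij}.
\]
The $(i,j)$ entry of $R_\ze$ is $\ip{(1-\re(\ze F))e_j}{e_i}$. Thus $1-\re(\ze F)$ is positive definite for every $\ze\in K$, which means that $W(F)\subset\Delta_K$. Moreover
\[
\ip{(F+s_j^2F^*)e_j}{e_i}=\big(s_j^1-s_j^1s_j^2\ol{s_i^2}\big)k_{ij}=s_j^1\ip{e_j}{e_i}
\]
for all $i,j$, so \eqref{eigen} holds. By \eqref{gram}, the inequality \eqref{test} now reads $\sum M_{ij}k_{ij}\ge0$. This contradicts \eqref{neg} and proves the claim.

We pass from finite subsets to $\calx$ by compactness. For a finite set $\caly\subset\calx$, consider the following conditions on a family $(\mu_{yx})_{x,y\in\calx}$ of complex Borel measures on $K$:
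\begin{gather}
\int h_\ze(s_x,s_y)\,d\mu_{yx}(\ze)=\ip{\xi_x}{\xi_y}-\ip{\eta_x}{\eta_y}\quad\text{for all }x,y\in\caly,\label{mu1}\\
\sum_{x,y\in\caly}\int f_x\ol{f_y}\,d\mu_{yx}\ge0\quad\text{for all choices of }f_x\in C(K).\label{mu2}
\end{gather}
By the claim, they are satisfied by finite sums of point masses
\[
\mu_{yx}=\sum_\ell\ol{c_{\ell,y}}\,c_{\ell,x}\,\delta_{\ze_\ell},
\]
where $c_{\ell,x}=0$ for $x\notin\caly$. Put
\[
r_x=\|\xi_x\|\Big(\min_{\ze\in K}h_\ze(s_x,s_x)\Big)^{-1/2}.
\]
For these measures \eqref{mu1} gives $\|\mu_{xx}\|\le r_x^2$, and then $\|\mu_{yx}\|\le r_xr_y$ by the Cauchy--Schwarz inequality. The families obeying these bounds form a compact space in the product of the weak-star topologies. For each $\caly$, conditions \eqref{mu1} and \eqref{mu2} define a nonempty closed subset of this space, which decreases as $\caly$ increases. Hence one family satisfies the conditions for every $\caly$.

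On the space of finitely supported families $f=(f_x)_{x\in\calx}$ in $C(K)$, define a semi-inner product by
\[
\ip{f}{f'}=\sum_{x,y}\int f_x\ol{f'_y}\,d\mu_{yx},
\]
and let $\calm$ be the associated Hilbert space. Multiplication by $g\in C(K)$ has norm at most $\|g\|_\infty$, as one sees by applying \eqref{mu2} to $(\|g\|_\infty^2-|g|^2)^{1/2}f$. We thus have a unital $*$-representation of $C(K)$ on $\calm$. The image $T$ of the coordinate function is normal, with $\sigma(T)\subset K$.

Let $v_x$ be the family with the function $1$ in position $x$ and $0$ elsewhere, so that $\ip{g(T)v_x}{v_y}=\int g\,d\mu_{yx}$. Put $u_x=(1-\half s_x^1T)v_x$. By \eqref{hfactor},
\begin{equation}\label{hpsi}
h_\ze(s,t)=\ol{(1-\half\ze t^1)}\,\big(1-\ol{\Psi_\ze(t)}\Psi_\ze(s)\big)\,(1-\half\ze s^1)
\end{equation}
for $s,t\in G_K$ and $\ze\in K$. Hence \eqref{mu1} is precisely \eqref{modelform}.
\end{proof}

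\begin{proof}[Proof of Theorem \ref{modelthm}]
Let $\ph\in\ess(G_K;\calh,\calh_*)$ interpolate $\calx$. Suppose first that $0\in\conv K$. Take $(s_j,\xi_j,\eta_j)$, $F$ and $e_j$ as in Lemma \ref{sep}, let $\psi$ be the function of Lemma \ref{key}, and write $z_j=s_j^2$. By \eqref{eigen},
\[
\psi(z_j)(\xi_j\otimes e_j)=\ph(s_j)\xi_j\otimes e_j=\eta_j\otimes e_j .
\]
Since $\psi$ is in the Schur class of the disc, its Pick matrix
\[
\left[\frac{1-\psi(z_i)^*\psi(z_j)}{1-\bar z_iz_j}\right]_{i,j=1}^n
\]
is positive. Evaluating its quadratic form at $(\xi_j\otimes e_j)_{j=1}^n$ gives \eqref{test}. By Lemma \ref{sep}, $\calx$ has a $K$-model.

For general $K$ choose $c\in K$ and put
\[
\tau_c(s)=\left(\frac{2s^1}{2-cs^1},\ \frac{2s^2-\bar cs^1}{2-cs^1}\right).
\]
If $t=\tau_c(s)$, then for all $\ze\in\C$,
\[
2-\ze t^1=2\,\frac{2-(\ze+c)s^1}{2-cs^1},\qquad
2t^2-\bar\ze t^1=2\,\frac{2s^2-\ol{(\ze+c)}s^1}{2-cs^1}.
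\]
It follows that $\tau_c$ maps $G_K$ biholomorphically onto $G_{K-c}\setminus\{t:ct^1=-2\}$, with inverse $\tau_{-c}$, and that $\Psi_\ze\circ\tau_c=\Psi_{\ze+c}$. By Riemann's removable singularity theorem, $\ph\circ\tau_{-c}$ extends to a function in $\ess(G_{K-c};\calh,\calh_*)$. As $0\in K-c$, the data set $\{(\tau_c(s_x),\xi_x,\eta_x):x\in\calx\}$ has a $(K-c)$-model $(\calm,T,u)$. Then $(\calm,T+c,u)$ is a $K$-model of $\calx$.
\end{proof}

\section{The realization formula}\label{formula}

A lurking isometry now gives a statement somewhat stronger than Theorem \ref{main}.

\begin{theorem}\label{realthm}
Let $K\subset\C$ be nonempty and compact. For a data set $\calx$ the following are equivalent.
\begin{enumerate}
\item Some function in $\ess(G_K;\calh,\calh_*)$ interpolates $\calx$.
\item $\calx$ has a $K$-model.
\item $\calx$ is interpolated by a function \eqref{real} for which $T$ is normal, $\sigma(T)\subset K$ and the operator \eqref{collig} is unitary.
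\end{enumerate}
\end{theorem}

\begin{proof}
(1)$\Rightarrow$(2) is Theorem \ref{modelthm}.

(2)$\Rightarrow$(3). Equation \eqref{modelform} says that the assignment
\[
V:\ \xi_x\oplus\Psi_T(s_x)u_x\ \longmapsto\ \eta_x\oplus u_x
\]
preserves inner products. It therefore defines an isometry between the closed spans of these vectors. Add to $\calm$ an infinite-dimensional summand whose dimension is at least that of each of $\calh,\calh_*,\calm$, and let $T$ act on it as a scalar belonging to $K$. The orthogonal complements of the domain and range of $V$ now have the same dimension, so $V$ extends to a unitary operator \eqref{collig}. For each $x$,
\[
A\xi_x+B\Psi_T(s_x)u_x=\eta_x,\qquad C\xi_x+D\Psi_T(s_x)u_x=u_x .
\]
Since $\|\Psi_T(s_x)\|<1$, the second equation gives $u_x=(1-D\Psi_T(s_x))\inv C\xi_x$. The first then shows that \eqref{real} interpolates $\calx$.

(3)$\Rightarrow$(1). We need only assume that \eqref{collig} is a contraction. The function $u(s)=(1-D\Psi_T(s))\inv C$ is analytic on $G_K$, and hence so is the function $\ph$ in \eqref{real}. The operator \eqref{collig} sends $\xi\oplus\Psi_T(s)u(s)\xi$ to $\ph(s)\xi\oplus u(s)\xi$. Therefore
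\[
\|\xi\|^2-\|\ph(s)\xi\|^2\ge\|u(s)\xi\|^2-\|\Psi_T(s)u(s)\xi\|^2\ge0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Apply (1)$\Rightarrow$(3) to $\calx=\{(s,\xi,\ph(s)\xi):s\in G_K,\ \xi\in\calh\}$. The converse was established in the proof of (3)$\Rightarrow$(1).
\end{proof}

When \eqref{collig} is unitary, the analytic function $u$ in the proof above satisfies
\[
1-\ph(t)^*\ph(s)=u(t)^*\big(1-\Psi_T(t)^*\Psi_T(s)\big)u(s)\qquad(s,t\in G_K),
\]
which extends the model formula of \cite{AY17}. We can also locate the spectrum of the unitary operator in \eqref{AYform}. Note that $G\subset G_E$ whenever $E\subset\T$.

\begin{corollary}\label{local}
Let $E$ be a nonempty closed subset of $\T$. A function $\ph\in\ess(G)$ has a realization \eqref{AYform} with $\sigma(T)\subset E$ if and only if it extends to a function in $\ess(G_E)$.
\end{corollary}

\begin{proof}
For unitary $T$ we have $\Psi_T(s)=T^*s_T$. Replacing $B,D$ by $BT^*,DT^*$ preserves the unitarity of \eqref{collig} and turns \eqref{real} into \eqref{AYform}. This step is reversible, so Theorem \ref{main} with $K=E$ gives both implications.
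\end{proof}

\section{Spectral sets and rational dilation}\label{spectral}

In this section $0$ is an interior point of $\conv K$. Then $\Delta_K$ is bounded, its closure is $\Delta_K^-=\{\beta:\re\ze\beta\le1\text{ for all }\ze\in K\}$, and the closure of $G_K$ is
\[
\Gamma_K=\{(\beta+\bar\beta z,z):\beta\in\Delta_K^-,\ |z|\le1\}.
\]
Let $b\Gamma_K=\{s\in\Gamma_K:|s^2|=1\}$, a subset of the boundary of $G_K$. The following theorem is due to Agler and Young \cite{AY99} when $K=\T$. Our proof adapts the method of \cite{BPS}.

\begin{theorem}\label{dilation}
The set $\Gamma_K$ is polynomially convex. Let $S,P$ be commuting operators on a Hilbert space $\calh$ such that
\begin{equation}\label{vn}
\|f(S,P)\|\le\sup_{\Gamma_K}|f|\qquad\text{for all scalar polynomials }f.
\end{equation}
Then there are commuting normal operators $N,U$ on a Hilbert space $\calh'$, with joint spectrum in $b\Gamma_K$, and an isometry $J:\calh\to\calh'$ such that $f(S,P)=J^*f(N,U)J$ for all polynomials $f$. In particular, \eqref{vn} holds for matrix polynomials too.
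\end{theorem}

\begin{proof}
Let $\ze=r\ze_0$, where $\ze_0\in K$ and $0\le r<1$. By continuity, $|2s^2-\bar\ze s^1|\le|2-\ze s^1|$ on $\Gamma_K$. If $\ze s^1=2$ at a point $s=(\beta+\bar\beta z,z)$ with $\beta\in\Delta_K^-$ and $|z|\le 1$, then $2z=\bar\ze s^1$, whence $\ze z=\bar\ze$ and
\[
2=\ze s^1=2\re\ze\beta\le2r,
\]
a contradiction. Since this applies to every $r<1$, the point $2/\ze$ (when $\ze\ne0$) lies in the unbounded component of the complement of $\{s^1:s\in\Gamma_K\}$. By Runge's theorem, $(2-\ze s^1)\inv$ is a uniform limit of polynomials on $\Gamma_K$. It follows from \eqref{vn} that $2-\ze S$ is invertible and that $(2P-\bar\ze S)(2-\ze S)\inv$ is a contraction. Expanding as in \eqref{hfactor}, we obtain
\begin{equation}\label{pencil}
1-P^*P-\re\big(\ze(S-S^*P)\big)\ge0 .
\end{equation}
By continuity and convexity this holds for all $\ze\in\conv K$.

In particular $P$ is a contraction. Let $D_P=(1-P^*P)^{1/2}$, and let $\cald$ be the closure of its range. As $\conv K$ contains a disc about $0$, \eqref{pencil} bounds $|\ip{(S-S^*P)x}{x}|$ by a constant multiple of $\|D_Px\|^2$. By polarization there is a bounded operator $F$ on $\cald$ with
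\[
S-S^*P=D_PFD_P,
\]
and \eqref{pencil} shows that $W(F)\subset\Delta_K^-$. Since $S$ and $P$ commute,
\[
D_P(FD_P+F^*D_PP)=S-S^*P+(S^*-P^*S)P=D_P^2S.
\]
As $D_P$ is injective on $\cald$,
\begin{equation}\label{fund}
D_PS=FD_P+F^*D_PP.
\end{equation}

The dilation has two summands. Let $U_1$ be the shift $(a_n)\mapsto(a_{n+1})$ on $\ell^2(\mathbb Z;\cald)$, and let $N_1=F+F^*U_1$. Define $J_1:\calh\to\ell^2(\mathbb Z;\cald)$ by $(J_1x)_n=D_PP^nx$ for $n\ge0$ and $(J_1x)_n=0$ for $n<0$. Then
\[
\|J_1x\|^2=\|x\|^2-\lim_n\|P^nx\|^2.
\]
The sequences supported in $\{n<0\}$ form a subspace which is invariant under $N_1$ and $U_1$ and orthogonal to the range of $J_1$. By \eqref{fund}, it contains the ranges of $N_1J_1-J_1S$ and $U_1J_1-J_1P$. Hence, for $j=1$ and every polynomial $f$,
\begin{equation}\label{compress}
J_j^*f(N_j,U_j)J_j=J_j^*J_jf(S,P).
\end{equation}
The pair $(N_1,U_1)$ is unitarily equivalent to multiplication by $(F+zF^*,z)$ on $L^2(\T;\cald)$. For $|z|=1$ the operator $F+zF^*$ is normal, and its numerical range, hence its spectrum, lies in the compact set $\{\beta+\bar\beta z:\beta\in\Delta_K^-\}$. So $(N_1,U_1)$ is a commuting normal pair satisfying \eqref{vn}.

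Next let $\calh_2$ be the Hilbert space obtained from $\calh$ with the semi-inner product $\lim_n\ip{P^nx}{P^ny}$, and let $J_2:\calh\to\calh_2$ be the natural map. Every operator commuting with $P$ induces an operator of no greater norm on $\calh_2$. Thus $(S,P)$ induces a pair $(\tilde S,\tilde P)$ satisfying \eqref{vn}, with $\tilde P$ isometric. Also $\tilde S=\tilde S^*\tilde P$, because
\[
\ip{(S-S^*P)P^nx}{P^ny}=\ip{FD_PP^nx}{D_PP^ny}\to0 .
\]
Let $U_2$ be the minimal unitary extension of $\tilde P$. The subspaces $U_2^{-n}\calh_2$ increase and have dense union, and we define $N_2$ by $N_2U_2^{-n}y=U_2^{-n}\tilde Sy$ for $y\in\calh_2$. Each of these subspaces is invariant under $(N_2,U_2)$, and the restriction to it is unitarily equivalent to $(\tilde S,\tilde P)$. Hence $(N_2,U_2)$ is a bounded commuting pair satisfying \eqref{vn}, and $N_2=N_2^*U_2$. The last identity gives $N_2^*=N_2U_2\inv$, so $N_2$ is normal. Equation \eqref{compress} holds for $j=2$, since $J_2$ intertwines the two pairs.

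Put $N=N_1\oplus N_2$, $U=U_1\oplus U_2$ and $Jx=J_1x\oplus J_2x$. Then $J$ is an isometry, and adding the two cases of \eqref{compress} gives $f(S,P)=J^*f(N,U)J$.

Every point $(w,z)$ of the joint spectrum of $(N,U)$ lies in the polynomial hull of $\Gamma_K$ and has $|z|=1$. For any point with these two properties, use the polynomials $g(s^1)\big(\half(1+\bar zs^2)\big)^m$ and let $m\to\infty$. We find that $w$ lies in the polynomial hull of the slice $\{w':(w',z)\in\Gamma_K\}$. The slice is compact and convex, so $(w,z)\in b\Gamma_K$.

Finally, if $(w,z)$ lies in the polynomial hull of $\Gamma_K$ and $|z|<1$, then \eqref{fund}, applied to the scalar pair $(w,z)$, gives $w=F+\bar Fz$ with $F\in\Delta_K^-$. Thus $\Gamma_K$ is polynomially convex.
\end{proof}

\section{A Pick theorem and two extension theorems}\label{pick}

For finite data the operator $T$ can be taken to be a diagonal matrix.

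\begin{theorem}
Let $K\subset\C$ be nonempty and compact, let $s_1,\dots,s_n\in G_K$ and let $w_1,\dots,w_n\in\C$. There is a function $\ph\in\ess(G_K)$ with $\ph(s_j)=w_j$ for all $j$ if and only if there are points $\ze_\ell\in K$ and scalars $a_{\ell j}$ such that, for all $i,j$,
\begin{equation}\label{pickeq}
1-\bar w_iw_j=\sum_{\ell=1}^{n^2}\ol{a_{\ell i}}\,a_{\ell j}\Big(1-\ol{\Psi_{\ze_\ell}(s_i)}\Psi_{\ze_\ell}(s_j)\Big).
\end{equation}
\end{theorem}

\begin{proof}
\emph{Necessity.} The change of variable $\tau_c$ in the proof of Theorem \ref{modelthm} allows us to assume that $0\in K$. That proof shows that the data $(s_j,1,w_j)$ satisfy the hypothesis of Lemma \ref{sep}, so $[1-\bar w_iw_j]$ lies in the cone $\calc$ from the proof of the lemma. The Hermitian matrices have real dimension $n^2$. By Carath\'eodory's theorem for cones, $[1-\bar w_iw_j]$ is therefore a sum of $n^2$ matrices \eqref{gen}. Now use \eqref{hpsi}.

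\emph{Sufficiency.} Equation \eqref{pickeq} is a $K$-model in which $T$ is diagonal with entries $\ze_\ell$. Apply Theorem \ref{realthm}.
\end{proof}

Our next result identifies the functional calculus for matrices with numerical range in a convex domain with an extension problem in two variables. Agler, Lykova and Young \cite{ALY} proved such a theorem for elliptical domains, which they embedded in $G$.

\begin{theorem}\label{numrange}
Let $\Delta\subset\C$ be a convex domain containing $0$, and let
\[
\Omega=\{(\beta+\bar\beta z,z):\beta\in\Delta,\ z\in\D\}.
\]
Let $f$ be an analytic function on $\Delta$ whose values are operators from $\calh$ to $\calh_*$. There exists $\ph\in\ess(\Omega;\calh,\calh_*)$ with $\ph(\beta,0)=f(\beta)$ for all $\beta\in\Delta$ if and only if $\|f(F)\|\le1$ for every square matrix $F$ with $W(F)\subset\Delta$.
\end{theorem}

\begin{proof}
We have $\Omega=G_K$, where $K$ is the polar of $\Delta$. Necessity is Lemma \ref{key} at $z=0$. For sufficiency let
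\[
\calx=\{((\beta,0),\xi,f(\beta)\xi):\beta\in\Delta,\ \xi\in\calh\}.
\]
For $s_j=(\beta_j,0)$, equation \eqref{eigen} reads $Fe_j=\beta_je_j$. The left side of \eqref{test} is then $\|y\|^2-\|f(F)y\|^2$, where $y=\sum_j\xi_j\otimes e_j$, and so is nonnegative. Lemma \ref{sep} and Theorem \ref{realthm} supply $\ph$.
\end{proof}

Thus the best constant $\kappa$ in the inequality $\|f(F)\|\le\kappa\sup_\Delta|f|$, for $W(F)\subset\Delta$, is also the best constant for bounded analytic extension from $\Delta\times\{0\}$ to $\Omega$. Crouzeix's conjecture, a proof of which is given in \cite{LS}, is the assertion that $\kappa\le2$ for every $\Delta$.

The last application concerns the smooth surface
\[
\calv=\{w\in\D^3:w^1+w^2+w^3=w^1w^2+w^2w^3+w^3w^1\},
\]
studied in \cite{KZ,KM}. It is not a retract of $\D^3$. Indeed, a two-dimensional retract is a graph over one of the coordinate bidiscs \cite{HS}, whereas no point of $\calv$ has two coordinates equal to $\half$. Kosi\'nski and McCarthy \cite{KM} state as an open question whether $\calv$ has the norm-preserving extension property. It does, even for operator-valued functions.

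\begin{theorem}\label{tridisc}
Every analytic function $f$ on $\calv$ whose values are contractions from $\calh$ to $\calh_*$ extends to a function in $\ess(\D^3;\calh,\calh_*)$.
\end{theorem}

\begin{proof}
Let $K=\{\ze_1,\ze_2,\ze_3\}$, where $\ze_j=e^{2\pi ij/3}$, and define $\iota:G_K\to\D^3$ by $\iota(s)=\big(\bar\ze_j\Psi_{\ze_j}(s)\big)_{j=1}^3$. We claim that $\iota(G_K)=\calv$.

For $w\in\D^3$ consider the homogeneous linear system
\begin{equation}\label{system}
\ze_jw^j(2s^0-\ze_js^1)=2s^2-\bar\ze_js^1\qquad(j=1,2,3).
\end{equation}
With respect to the unknowns $(2s^0,s^1,-2s^2)$, its matrix has rows $\big(\ze_jw^j,\ \bar\ze_j(1-w^j),\ 1\big)$ and determinant
\[
(\bar\ze_1-\ze_1)\big(w^1+w^2+w^3-w^1w^2-w^2w^3-w^3w^1\big).
\]
If $w=\iota(s)$, there is a solution with $s^0=1$, so $w\in\calv$.

Conversely, let $w\in\calv$ and take a nonzero solution of \eqref{system}. Since $\sum\ze_j=0$,
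\begin{align*}
\sum_j(1-|w^j|^2)|2s^0-\ze_js^1|^2&=\sum_j\big(|2s^0-\ze_js^1|^2-|2s^2-\bar\ze_js^1|^2\big)\\
&=12\big(|s^0|^2-|s^2|^2\big).
\end{align*}
If one of the numbers $2s^0-\ze_js^1$ vanished, \eqref{system} would give $2|s^0|=|s^1|=2|s^2|$. Then all three would vanish, and the solution would be zero. So none vanishes, $|s^0|>|s^2|$, and we may normalize $s^0=1$. Now \eqref{system} says that $s=(s^1,s^2)\in G_K$ and $\iota(s)=w$. This proves the claim.

Apply Theorem \ref{main} to $f\circ\iota$. We have $T=\sum\ze_jE_j$ for orthogonal projections $E_j$ with sum $1$. Put $Z(w)=\sum\ze_jw^jE_j$ and
\[
g(w)=A+BZ(w)\big(1-DZ(w)\big)\inv C\qquad(w\in\D^3).
\]
Since $\|Z(w)\|<1$, the argument for (3)$\Rightarrow$(1) in Theorem \ref{realthm} shows that $g\in\ess(\D^3;\calh,\calh_*)$. Since $Z\circ\iota=\Psi_T$, we have $g\circ\iota=f\circ\iota$, and so $g=f$ on $\calv$.
\end{proof}

The formula for $g$ shows that the extension even lies in the Schur--Agler class of the tridisc.

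\section{Distinguishing the domains $G_K$}\label{moduli}

It remains to show that Theorem \ref{main} cannot be reduced to the known cases by a biholomorphic change of variable.

\begin{theorem}\label{distinct}
Let $K,K'$ be compact convex subsets of $\C$ containing $0$. If $G_K$ and $G_{K'}$ are biholomorphic, then a real projective transformation of the plane maps $K$ onto $K'$.
\end{theorem}

\begin{proof}
The Carath\'eodory metric $\gamma(s;v)$ of $G_K$ is the supremum of $|d\ph(s)v|/(1-|\ph(s)|^2)$ over analytic $\ph:G_K\to\D$. We first show that
\begin{equation}\label{cara}
\gamma(s;v)=\max_{\ze\in K}\frac{|d\Psi_\ze(s)v|}{1-|\Psi_\ze(s)|^2}.
\end{equation}
The inequality $\ge$ is clear. Let $r$ exceed the right side. For $\ze\in K$ and $\lambda\in\D$ put
\[
q(\ze)=\frac{d\Psi_\ze(s)v}{r(1-|\Psi_\ze(s)|^2)},\qquad
m_\lambda(\ze)=\frac{\Psi_\ze(s)+\lambda q(\ze)}{1+\lambda\ol{\Psi_\ze(s)}q(\ze)}.
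\]
Given $\ph:G_K\to\D$, take a realization \eqref{real}. The analytic function $\lambda\mapsto m_\lambda(T)$ has strictly contractive values. At $0$ it has value $\Psi_T(s)$ and derivative $d\Psi_T(s)v/r$. Substituting it for $\Psi_T(s)$ in \eqref{real} gives a function in $\ess(\D)$ with value $\ph(s)$ and derivative $d\ph(s)v/r$ at $0$. The Schwarz--Pick lemma yields $|d\ph(s)v|\le r(1-|\ph(s)|^2)$, which proves \eqref{cara}.

Write $s=(\beta+\bar\beta z,z)$ and $v=(a\bar\beta+2b,a)$. Differentiation gives
\[
(2-\ze s^1)^2\,d\Psi_\ze(s)v=4a(1-\re\ze\beta)+4b(\ze z-\bar\ze).
\]
By \eqref{hfactor} and \eqref{hdiag}, equation \eqref{cara} becomes
\[
(1-|z|^2)\gamma(s;v)=\max_{w\in\rho_s(K)}|a+bw|,\qquad
\rho_s(\ze)=\frac{\ze z-\bar\ze}{1-\re\ze\beta}.
\]
The map $\rho_s$ is a real projective transformation whose denominator is positive on $K$. So $Q=\rho_s(K)$ is compact and convex, and its extreme points are the images of those of $K$.

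The dual unit ball of the norm $\max_{w\in Q}|a+bw|$ is the convex hull of the points $\omega(1,w)$ with $\omega\in\T$ and $w\in Q$. Each set $\omega(\{1\}\times Q)$ is a face of this ball, so the extreme points of the ball are the points $\omega(1,w)$ with $w$ extreme in $Q$. A biholomorphic map preserves $\gamma$, and therefore induces linear bijections between these dual balls. Counting the $\T$-orbits of extreme points, we see that $K$ and $K'$ have equally many extreme points. If there are at most three, then $K$ and $K'$ are affinely equivalent.

Otherwise choose four extreme points of $K$. No three are collinear, so the real polynomials of degree at most two vanishing at them form a two-dimensional space. If $\rho_{(0,z)}$ maps the four points into a circle, this space contains a polynomial with quadratic part
\[
|\ze z-\bar\ze|^2=(1+|z|^2)|\ze|^2-2\re(z\ze^2).
\]
As $z$ ranges over $\D$, these forms span a three-dimensional space. Hence we may fix $s=(0,z)$ so that the extreme points of $Q=\rho_s(K)$ do not all lie on one circle.

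Let $s'\in G_{K'}$ be the image of $s$, and let $Q'=\rho_{s'}(K')$. The linear bijection from the dual ball for $Q$ to that for $Q'$ has the form $(1,w)\mapsto(c_1+c_2w,\ c_3+c_4w)$. It preserves extreme points, so $|c_1+c_2w|=1$ at every extreme point $w$ of $Q$. By the choice of $s$, this forces $c_2=0$. The affine map $w\mapsto(c_3+c_4w)/c_1$ then carries the extreme points of $Q$ onto those of $Q'$, and hence $Q$ onto $Q'$. Composing it with $\rho_s$ and $\rho_{s'}\inv$ completes the proof.
\end{proof}

In particular, for convex $K\ni0$, the domain $G_K$ can be biholomorphic to $G$ only if $K$ is bounded by an ellipse, and to $\D^2$ only if $K$ is a segment. Convex $N$-gons depend on $2N$ real parameters and the projective group has dimension $8$, so the domains covered by Theorems \ref{main} and \ref{dilation} have infinitely many moduli.

\end{document}
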